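\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{boxedminipage}
\usepackage{float}
\usepackage{hyperref}
\newfloat{Algorithm}{hbtp}{lop}[section]
\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cost}{\mathtt{cost}}
\newcommand{\opt}{\mathtt{opt}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\hull}{\mathrm{hull}}
\newcommand{\bx}{\mathrm{Box}}
\newcommand{\NE}{\mathrm{NE}}
\allowdisplaybreaks

\begin{document}

\title{The Complexity of Constrained Projective Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a constrained clustering problem, the optimal clusters can be any partition of the input. Bhattacharya, Jaiswal and Kumar showed that, for point centers, a list of $2^{\tilde O(k/\eps)}$ candidate solutions serves any given partition within a factor $1+\eps$, and that the list can be found in linear time. We ask how short such a list can be, and how fast it can be found, when the $k$ centers are $q$-dimensional flats. The two answers turn out to be an exponential apart.

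For any $n$ points in $\R^d$ we construct a list of size $2^{\poly(k,q,1/\eps)}\rho^{-O(k^3q^2)}$ that serves any given partition within a factor $1+\eps$, after at most $\rho n$ points are moved between clusters. No point is discarded, and nothing is assumed about the coordinates. The moves are unavoidable: the list must have size $\rho^{-\Omega(kq)}$ for small $\rho$. Our running time is linear in $nd$ and doubly exponential in $k$ and $q$. We prove that the double exponential is inherent. Under the Exponential Time Hypothesis, no algorithm runs in time $2^{2^{o(k+q)}}$ times a polynomial, even without constraints and even with approximation ratio $2^n$. For fixed $q$, the dependence on $k$ must be at least $2^{k^{\Omega(q)}}$.
\end{abstract}

\section{Introduction}

A center based clustering problem asks for $k$ simple objects that lie close to the data. In $k$-means these objects are points. In {\em projective clustering} they are flats (affine subspaces) of dimension $q$, and we minimize the sum of squared distances from the data to the flats. The case $q=0$ is $k$-means and the case $k=1$ is principal component analysis.

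Applications often restrict the clusters, for example by bounding their sizes or by asking that each contain a given share of some group. A point can then no longer be sent to its nearest center. Ding and Xu~\cite{dx15} treated such restrictions in a common framework for $q=0$. Bhattacharya, Jaiswal and Kumar~\cite{bjk} isolated the underlying task, {\em list $k$-means}: without knowing the constraints, produce a short list of solutions so that an arbitrary partition of the data is served almost optimally by some member. They obtained a list of size $2^{\tilde O(k/\eps)}$ in time $nd\cdot 2^{\tilde O(k/\eps)}$, proved a lower bound of $2^{\tilde\Omega(k/\sqrt\eps)}$ on the size, and suggested studying lists in other settings.

We carry out this program for flats. The first difference from $k$-means is that a list cannot serve every partition exactly unless its size grows with $n$. We therefore define the {\em list $k$-flats} problem with one more parameter $\rho$: up to $\rho n$ points may change clusters. These points are not outliers. Each of them must be assigned to a flat and paid for. We show that the right list size is polynomial in $1/\rho$, with an exponent that is polynomial in $k$ and $q$.

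The second difference is larger. For $k$-means the time to find the list is about the size of the list. For flats a singly exponential list exists, but finding it takes doubly exponential time. We prove both the upper bound and, under the Exponential Time Hypothesis (ETH), the lower bound. The lower bound holds for projective clustering without constraints and for any reasonable approximation ratio. It is a statement about approximation: deciding whether $k$ hyperplanes cover the input {\em exactly} takes only $k^{O(dk)}\poly(n)$ time~\cite{lm}.

\subsection{Related work}

For $k$-means, time $2^{\tilde O(k/\eps)}$ plus a linear term suffices~\cite{fms}. Nearly matching conditional lower bounds were given recently by Cohen-Addad et al.~\cite{ckss} and by Karthik and Minzer~\cite{km}.

For projective clustering, Deshpande et al.~\cite{drvw} gave a $(1+\eps)$-approximation in time $d\cdot n^{\poly(k,q,1/\eps)}$. Their method implicitly gives a list of size $n^{\poly(k,q,1/\eps)}$ for arbitrary partitions. Har-Peled~\cite{hp} showed that small coresets do not exist already for two planes in $\R^3$. Coresets do exist for points on an integer grid~\cite{ev,vx,tukan}. Their size is a power of the number of bits per coordinate, with an exponent depending on $k$ and $q$, so they do not give fixed-parameter algorithms for general inputs. Ding and Xu~\cite{dx12} obtained linear time by discarding a fraction of the points, or by assuming that the input is regular. Bentert et al.~\cite{bentert} proved that the exact problem is W[1]-hard for lines in the plane. They asked whether some ratio $f(d,k)$ can be achieved in time $g(d,k)\cdot n^{O(1)}$. Our results show that a doubly exponential $g$ is both sufficient and necessary. We know of no earlier lower bound for approximating this problem that is more than singly exponential.

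\subsection{Preliminaries}

The input $X\subset\R^d$ is a multiset of $n$ points. A {\em clustering} is an ordered partition $\bO=(O_1,\dots,O_k)$ of $X$. A {\em solution} is a tuple $F=(F_1,\dots,F_k)$ of flats of dimension at most $q$. We write
\[
\cost_F(\bO)=\sum_{i=1}^k\sum_{x\in O_i}\dist(x,F_i)^2,\qquad \opt(\bO)=\min_F\cost_F(\bO),
\]
and $\phi_F(x)=\min_i\dist(x,F_i)^2$. Two clusterings are {\em $\rho$-close} if they disagree on at most $\rho n$ points. The orthogonal projection onto a linear subspace $V$ is $P_V$. To {\em $D^2$-sample} with respect to $V$ is to pick $x\in X$ with probability proportional to $\dist(x,V)^2$.

For a linearly independent set $B$, let $\bx(B)=\{\sum_{b\in B}\lambda_bb:|\lambda_b|\le1\}$. We also write $B$ for the matrix with these columns. The following is immediate from Cramer's rule.

\begin{fact}\label{f:box}
If $B\subseteq A$ has maximum volume among the bases of $\mathrm{span}(A)$ contained in the finite set $A$, then $A\subseteq\bx(B)$.
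\end{fact}

We use two published results in the algorithm.

\begin{lemma}[\cite{dv}]\label{l:dv}
In time $nd\cdot\poly(K)$ one can compute a subspace $V_0$ of dimension at most $K$ such that, with probability at least $0.98$, $\sum_x\dist(x,V_0)^2$ is at most twice its minimum over all $K$-dimensional subspaces.
\end{lemma}

\begin{lemma}[\cite{lls}]\label{l:vc}
Consider a distribution and a set system of VC dimension $v$. With probability at least $1-\delta$, a sample of $O((v+\log(1/\delta))/\alpha^2)$ independent points estimates the measure of every set in the system to within $\pm\alpha$.
\end{lemma}

Running times count arithmetic operations, and diagonalizing an $r\times r$ symmetric matrix costs $\poly(r)$. We use eigenvectors only to fit a subspace, where losing a factor $1+\eps$ is harmless. On rational input it is therefore enough to compute them to polynomially many bits. The time bounds then hold in the bit model, with $nd$ replaced by a polynomial in the input length $L$. Lower bounds are in the bit model, and rest on the following consequences of ETH.

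\begin{fact}[\cite{cygan,pw}]\label{f:eth}
Assume ETH. There is no constant $C$ such that, for every fixed $\kappa$, a $\kappa$-clique in an $N$-vertex graph can be detected in time $O(N^C)$. Also, no algorithm decides in time $f(t)L^{O(1)}$ whether a set of integers has $t$ elements with sum zero.
\end{fact}

\subsection{Our results}

\begin{theorem}\label{t:upper}
Let $k,q\ge1$ and $0<\eps,\rho\le1/2$. There is a randomized algorithm that, given $X\subset\R^d$, outputs a list $\cL$ of at most
\[
(kq/\eps)^{O(k^2q^2/\eps)}\cdot\big(kq/(\eps\rho)\big)^{O(k^3q^2)}
\]
solutions with the following property. For each clustering $\bO$, with probability at least $1/2$, there are $F\in\cL$ and a clustering $\bO'$ that is $\rho$-close to $\bO$ with
\[
\cost_F(\bO')\le(1+\eps)\cdot\opt(\bO).
\]
The running time is $nd\cdot\rho^{-O(k^3q^2)}\cdot2^{(kq/\eps)^{O(k^6q^6)}}$.
\end{theorem}

As in~\cite{dx15,bjk}, a {\em partition algorithm} for a family of clusterings takes a solution $F$ and returns the member of the family that minimizes $\cost_F$.

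\begin{corollary}\label{c:constrained}
Let $\bC$ be any family of clusterings, and let $\bC'$ contain every clustering that is $\rho$-close to a member of $\bC$. With the time of Theorem~\ref{t:upper} and $|\cL|$ calls to a partition algorithm for $\bC'$, we can find $F$ and $\bO'\in\bC'$ such that $\cost_F(\bO')\le(1+\eps)\min_{\bO\in\bC}\opt(\bO)$ with probability at least $1/2$.
\end{corollary}
\begin{proof}
Call the partition algorithm on every $F\in\cL$ and keep the cheapest result. Apply Theorem~\ref{t:upper} to the best clustering in $\bC$.\qed
\end{proof}

For upper and lower bounds on cluster sizes, we relax each bound by $\rho n$, and the partition algorithm is a minimum cost flow. A uniform capacity is at least $n/k$, so with $\rho=\eps/k$ it is exceeded by a factor of at most $1+\eps$. With $\rho=1/(n+1)$ nothing moves, and the exponent of $n$ does not depend on $\eps$. Without constraints we take $\rho=1/2$ and send each point to its nearest flat.

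Our main lower bound shows that the doubly exponential time cannot be avoided.

\begin{theorem}\label{t:lower}
Assume ETH, and consider algorithms that approximate unconstrained projective clustering within a factor $2^n$ on rational inputs of length $L$ with $d=q+1$.
\begin{itemize}
\item[(i)] No such algorithm runs in time $2^{2^{o(k+q)}}L^{O(1)}$.
\item[(ii)] For every fixed $\ell\ge1$ and $q=4\ell+7$, no such algorithm runs in time $2^{o(k^\ell)}L^{O(1)}$.
\end{itemize}
\end{theorem}

The same proof applies to the sum of distances and to the maximum distance. It applies to randomized algorithms under the randomized ETH. Finally, the moves in Theorem~\ref{t:upper} are necessary, both for lists and for arbitrary algorithms.

\begin{theorem}\label{t:moves}
(i) Let $k\ge2$, $q\ge1$ and $\rho\le1/(8kq)$. There are arbitrarily large inputs in $\R^{q+1}$ on which any list with the property in Theorem~\ref{t:upper}, for any finite factor in place of $1+\eps$, has size at least $\frac12(8q\rho)^{-(k-1)q}$.

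(ii) Under ETH, no algorithm running in time $f(q)L^{O(1)}$ achieves a finite ratio for $k=2$ under the constraint $|O_1|=|O_2|$.
\end{theorem}

\subsection{Our Techniques}

After a reduction to dimension $O(kq)$, a uniform sample lets us guess the second moment matrix of almost all of each cluster. This is the only information about the clustering that we guess, which keeps the list short. What remains is an {\em anchored} instance: each flat pays for its own matrix, and the few remaining points may use any flat. The sample says nothing about these points, yet one of them can dominate the cost.

Solving an anchored instance on a random sample gives a solution that is good for most points. With Clarkson's reweighting method~\cite{clarkson} we obtain $R$ solutions such that each point is badly served by fewer than $c$ of them, where $c$ does not grow with $R$. These must be merged into one solution. Averaging fails because a point may use different flats in different solutions. We need a merged flat that is close to every point served by even a small fraction of the flats being merged.

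This is supplied by a selection theorem (Theorem~\ref{t:select}). Among sufficiently many points of $\R^m$, there is a large subset and a point $w^\star$ that is {\em almost} a convex combination of every small fraction of the subset. The point need not lie in the convex hull. For the points $(T^t,T^{-t})$ with $T$ large, the origin is an affine combination of any three of them with only slightly negative coefficients. The theorem is related to P\'or's universality theorem for vector sequences~\cite{por}. A direct use of hypergraph Ramsey theory would give a tower-type bound. We get a doubly exponential one by minimizing the dimension of an auxiliary flat, and then running a single Erd\H{o}s--Rado style refinement.

For the lower bound, widely separated scales let a hyperplane encode a leaf of a tree, and let a point encode a disjunction of conditions of the form ``this leaf lies in that subtree''. One such condition cannot say $v\ne a$. Two copies of $v$ with opposite orders can say it, as ``$v^+<a$ or $v^->a$'', provided that the copies are forced to agree. Oppositely ordered scales are also behind Har-Peled's example~\cite{hp}. We show that if agreement can be forced on a domain $A$, then a constant number of further variables force it on $A\times A$. Thus $O(\log\log N)$ hyperplanes can select a vertex of an $N$-vertex graph.

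Section~\ref{s:algo} states the algorithm and Section~\ref{s:analysis} proves Theorem~\ref{t:upper}. Section~\ref{s:lower} proves Theorems~\ref{t:lower} and~\ref{t:moves}.

\section{The Algorithm}\label{s:algo}

We describe the algorithm for linear subspaces in place of flats. Lemma~\ref{l:lift} shows that this is enough. We assume that $\eps$ is below a small absolute constant and prove a ratio of $1+O(\eps)$; rescaling $\eps$ then gives Theorem~\ref{t:upper}.

For a positive semidefinite matrix $\Sigma$ and a subspace $U$, let $\Sigma(U)=\mathrm{tr}((I-P_U)\Sigma)$. If $\Sigma=\sum_vvv^\top$, then $\Sigma(U)=\sum_v\dist(v,U)^2$. An {\em anchored instance} consists of at most $n$ points $H$ and positive semidefinite matrices $\Sigma_1,\dots,\Sigma_k$, in a space of dimension at most $r=2kq$. Its objective is
\[
\Psi(F)=\sum_{i=1}^k\Sigma_i(F_i)+\sum_{x\in H}\phi_F(x).
\]
Algorithm~\ref{a:list} generates anchored instances and solves each of them. Its parameters are
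\begin{gather*}
s=\lceil80kq/\eps\rceil,\qquad \beta_1=\frac{\rho}{2k},\qquad N_1=\lceil(100kr/\beta_1)^2\rceil,\\
\beta_2=\frac{\eps}{100krN_1},\qquad N_2=\lceil(100kr/\beta_2)^2\rceil,\qquad u=\frac{\eps n}{200rN_2}.
\end{gather*}

\begin{Algorithm}
\begin{boxedminipage}{\textwidth}
{\bf List-$k$-flats$(X,k,q,\eps,\rho)$}
\begin{enumerate}
\item Compute $V_0$ by Lemma~\ref{l:dv} with $K=kq$.
\item $D^2$-sample $s$ points with respect to $V_0$. Let $U$ be the span of their components orthogonal to $V_0$ (take $U=\{0\}$ if $X\subset V_0$). Choose $s^{O(s)}$ lines through the origin in $U$ so that every nonzero $y\in U$ is within $\|y\|/\sqrt s$ of one of them.
\item Draw $N_2$ uniform points $S_2$ from $X$. Let $S_1$ be the first $N_1$ of them.
\item For each subspace $V$ spanned by $V_0$ and at most $kq$ of the lines, project $X$ onto $V$. Then try all choices, for $i=1,\dots,k$, of
\begin{itemize}
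\item linearly independent sets $B_i\subseteq S_1$ and $B_i'\subseteq S_2$, and
\item a positive semidefinite $|B_i'|\times|B_i'|$ matrix $\Gamma_i$ with entries in $u\mathbb Z\cap[-2r^2n,2r^2n]$.
\end{itemize}
For each choice, put $H=X\setminus\bigcup_i\bx(B_i)$ and $\Sigma_i=B_i'\Gamma_iB_i'^\top$, and add the output of {\bf Solve-anchored}$(H,\Sigma_1,\dots,\Sigma_k)$ to $\cL$.
\end{enumerate}
\end{boxedminipage}
\caption{Algorithm for list $k$-flats.}\label{a:list}
\end{Algorithm}

We now turn to anchored instances. If the space has dimension at most $q$ there is nothing to do. Otherwise we take all subspaces to have dimension exactly $q$. If $H$ is empty, the top eigenvectors of the $\Sigma_i$ are optimal. For a sample $T$ of $N$ points drawn from a distribution $p$ on $H$, let
\[
\Psi_T(F)=\sum_i\Sigma_i(F_i)+\frac1N\sum_{x\in T}\frac{\phi_F(x)}{p_x}.
\]
This can be minimized by enumerating Voronoi partitions, as in~\cite{inaba}. The nearest subspace to $x$ is determined by the signs of the expressions $x^\top(P_{F_i}-P_{F_j})x$, which are linear in the $kr^2$ matrix entries. We list the faces of this arrangement of at most $k^2N$ hyperplanes, and for each resulting assignment we fit the subspaces by diagonalization. For $N\ge kr$ this takes time $N^a$, where $a=O(kr^2)$ is an integer that we take to be at least $2$.

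Two more notions are needed for merging. For points $w_t$ and a set $J$ of indices, let
\[
\hull_\delta(J)=\Big\{\sum_{t\in J}\lambda_tw_t:\ \sum_t\lambda_t=1,\ \sum_t|\lambda_t|\le1+\delta\Big\}.
\]
Given a reference solution $F^0$, the {\em chart} at $F^0$ represents a solution $F$ by linear maps $W_i:F_i^0\to(F_i^0)^\perp$ with $F_i=\{y+W_iy:y\in F_i^0\}$. We regard $w=(W_1,\dots,W_k)$ as a point of $\R^m$, where $m=kqr$. Set
\begin{gather*}
c=2a,\qquad h=\lceil(2km+c)/\eps\rceil,\qquad R=R_0\cdot\lceil2r/\eps\rceil^{kr^2},\\
\mu=\lceil(8n)^{1/c}\rceil,\qquad\beta=\frac1{\mu R},\qquad M=\lceil(2/\eps)\ln(100R)\rceil,
\end{gather*}
where $R_0=R_0(m,h)$ comes from Theorem~\ref{t:select} below. Let $N$ be the sample size in Lemma~\ref{l:vc} for $v=O(k^2r^2)$, $\alpha=\eps\beta$ and $\delta=1/(100RM)$.

\begin{Algorithm}
\begin{boxedminipage}{\textwidth}
{\bf Solve-anchored$(H,\Sigma_1,\dots,\Sigma_k)$}
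\begin{enumerate}
\item Give every point of $H$ weight $1$.
\item For $t=1,\dots,R$:
\begin{itemize}
\item[(a)] Let $p$ be proportional to the weights. Draw $M$ independent samples $T$ of size $N$ from $p$, and minimize $\Psi_T$ for each. Let $\psi_t$ be the smallest of the $M$ minima and let $F^t$ attain it.
\item[(b)] Let $E_t=\{x\in H:\phi_{F^t}(x)>p_x\psi_t/\beta\}$. Multiply the weights in $E_t$ by $\mu$.
\end{itemize}
\item Find $R_0$ rounds and a solution $F^0$ among $F^1,\dots,F^R$ such that $\|P_{F_i^t}-P_{F_i^0}\|_{\mathrm F}\le\eps$ for all $i$ and all these rounds $t$. Let $w_t$ represent $F^t$ in the chart at $F^0$.
\item Find a set $I$ of $h^2$ of these rounds and a point $w^\star$ that lies in $\hull_{1/h}(J)$ for every $J\subseteq I$ with $|J|>2mh$. Return the solution represented by $w^\star$.
\end{enumerate}
\end{boxedminipage}
\caption{Algorithm for anchored instances.}\label{a:anchored}
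\end{Algorithm}

\section{Analysis}\label{s:analysis}

Fix a clustering $\bO$. We first show that one of the anchored instances captures $\bO$. We then prove the selection theorem and use it to analyze {\bf Solve-anchored}.

\subsection{Reduction to anchored instances}

Let $\sigma=\sum_x\|x\|_1$, which we may assume is positive. Lift each point $x$ to $\hat x=(x,z)$, where $z=3\sigma/\eps$. The span of a lifted $q$-flat has dimension $q+1$. So the optimal cost of $\bO$ for lifted points and $(q+1)$-dimensional subspaces is at most $\opt(\bO)$. The next lemma gives the converse direction.

\begin{lemma}\label{l:lift}
Let $U$ be a subspace of dimension at most $q+1$ with $\dist(\hat x_0,U)^2\le2\,\opt(\bO)$ for some $x_0\in X$. Then $U'=\{y:(y,z)\in U\}$ is a flat of dimension at most $q$, and $\dist(x,U')\le(1+2\eps)\dist(\hat x,U)$ for all $x$.
\end{lemma}
\begin{proof}
Let $e$ be the last unit vector and $e'=P_Ue$. Since $\opt(\bO)\le\sigma^2$, we have $z\|e-e'\|\le\|x_0\|+\dist(\hat x_0,U)\le3\sigma$. Hence $\|e-e'\|\le\eps$ and $\|e'\|\ge1/2$. The vector $\hat x-P_U\hat x$ is orthogonal to $e'$, so its last coordinate is at most $\eps\,\dist(\hat x,U)$ in absolute value. The last coordinate of $e'$ is $\|e'\|^2$. Moving $P_U\hat x$ along $e'$ by a distance of at most $2\eps\,\dist(\hat x,U)$ therefore makes its last coordinate $z$.\qed
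\end{proof}

In a clustering of cost at most $2\,\opt(\bO)$, the lemma applies to every subspace that serves a point. The other subspaces can be replaced by arbitrary flats. So it suffices to prove Theorem~\ref{t:upper} for linear subspaces, and for the rest of this section $q$ and $\opt$ refer to that problem.

The next lemma is the sampling argument of~\cite{fkv,drvw}, followed by a discretization.

\begin{lemma}\label{l:dim}
With probability at least $0.9$, one of the subspaces $V$ in Step 4 of {\bf List-$k$-flats} contains a solution $F^\star$ with $\cost_{F^\star}(\bO)\le(1+\eps)\opt(\bO)$.
\end{lemma}
\begin{proof}
Let $x^\perp=x-P_{V_0}x$ and $\Phi=\sum_x\|x^\perp\|^2$. The optimal subspaces for $\bO$ span at most $kq$ dimensions. So $\Phi\le2\,\opt(\bO)$ with probability at least $0.98$, and we condition on this. If $\Phi=0$, take $V=V_0$.

Let $A_i$ be the matrix whose rows are the points of $O_i$. Its best rank $q$ approximation is $\sum_\theta\theta f_\theta^\top$, where $\theta$ ranges over at most $q$ orthonormal vectors and $f_\theta=\sum_{x\in O_i}\theta_xx$. Suppose we replace each $f_\theta$ by a vector $f'_\theta$. The squared error grows by exactly $\sum_\theta\|f_\theta-f'_\theta\|^2$, and the new error bounds the cost of $O_i$ with respect to the span of the $f_\theta'$.

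Put $\theta_x=0$ outside $O_i$. If $x$ is $D^2$-sampled, then $\theta_xx^\perp\Phi/\|x^\perp\|^2$ has mean $f_\theta^\perp$ and second moment at most $\Phi$. The average of $s$ such vectors lies in $U$, so $\mathbf E\,\dist(f_\theta^\perp,U)^2\le\Phi/s$. Also $\|f_\theta^\perp\|^2\le\Phi$ by Cauchy--Schwarz. Hence one of the chosen lines has a point $g_\theta$ with $\|P_Uf_\theta^\perp-g_\theta\|^2\le\Phi/s$ (take $g_\theta=0$ if $P_Uf_\theta^\perp=0$).

Let $f'_\theta=P_{V_0}f_\theta+g_\theta$. All these vectors lie in one of the subspaces $V$. The expected increase in cost over all clusters is at most $2kq\Phi/s\le\eps\,\opt(\bO)/20$. Markov's inequality completes the proof.\qed
\end{proof}

Fix this $V$ and $F^\star$. For solutions inside $V$, projecting $X$ onto $V$ lowers the cost of every clustering by the same nonnegative amount. It is therefore enough to approximate the projected cost. From now on $X\subset V$, and $\Delta=\cost_{F^\star}(\bO)$ is the projected cost.

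\begin{lemma}\label{l:guess}
With probability at least $0.96$, one of the anchored instances generated for $V$ has the following two properties.
\begin{itemize}
\item[(i)] $\Psi(F^\star)\le(1+2\eps)\Delta$.
\item[(ii)] For every solution $F$, some clustering $\bO'$ that is $\rho$-close to $\bO$ has $\cost_F(\bO')\le\Psi(F)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $B_i$ and $B_i'$ be maximum volume bases of $S_1\cap O_i$ and $S_2\cap O_i$. Write $\omega(x)=\dist(x,F_i^\star)^2$ for $x\in O_i$. We claim that, with probability at least $0.96$,
\begin{gather}
|O_i\setminus\bx(B_i)|\le\beta_1n\quad\text{and}\quad|O_i\setminus\bx(B_i')|\le\beta_2n\quad\text{for all }i,\label{e:net}\\
\sum_{x\in S_j}\omega(x)\le100N_j\Delta/n\quad\text{for }j=1,2.\label{e:markov}
\end{gather}
Each inequality in~(\ref{e:markov}) fails with probability at most $0.01$, by Markov's inequality. For~(\ref{e:net}), fix $i$ and at most $r$ positions in $S_j$, and condition on the points in these positions. If their box misses more than $\beta_jn$ points of $O_i$, then it contains all of $S_j\cap O_i$ with probability at most $e^{-\beta_j(N_j-r)}$. By Fact~\ref{f:box} and a union bound, the failure probability for each $j$ is at most $k(N_j+1)^re^{-\beta_j(N_j-r)}\le0.01$.

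Let $H=X\setminus\bigcup_i\bx(B_i)$, so that $|H|\le\rho n/2$. Call $x\in O_i\setminus H$ {\em stray} if $x\notin\bx(B_i')$. There are at most $k\beta_2n\le\rho n/2$ stray points. Move each of them to a cluster $j$ with $x\in\bx(B_j)$. The distance to a subspace is a seminorm, so
\[
\dist(x,F_j^\star)^2\le r\sum_{b\in B_j}\omega(b)\le100rN_1\Delta/n .
\]
Thus the stray points cost at most $\eps\Delta$ in total under $F^\star$.

Let $Y_1,\dots,Y_k$ be the resulting partition of $X\setminus H$. Since $B_i\subseteq\bx(B_i')$, every point of $Y_i$ is a combination of $B_i'$ with coefficients at most $r$ in absolute value. Hence $\sum_{x\in Y_i}xx^\top=B_i'\bar\Gamma_iB_i'^\top$, where $\bar\Gamma_i$ is positive semidefinite with entries at most $r^2n$ in absolute value. Round these entries symmetrically to multiples of $u$ and add $ruI$. The result $\Gamma_i$ is one of the matrices tried by the algorithm, and $\bar\Gamma_i\preceq\Gamma_i\preceq\bar\Gamma_i+2ruI$. Therefore, for every $F_i$,
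\[
0\le\Sigma_i(F_i)-\sum_{x\in Y_i}\dist(x,F_i)^2\le2ru\sum_{b\in B_i'}\dist(b,F_i)^2.
\]
For $F=F^\star$ the right hand sides add up to at most $\eps\Delta$, by~(\ref{e:markov}). Also $\phi_{F^\star}(x)\le\omega(x)$ on $H$. This proves (i). For (ii), extend $Y_1,\dots,Y_k$ by sending each point of $H$ to its nearest subspace in $F$, and use the left inequality. Only stray points and points of $H$ have moved.\qed
\end{proof}

\subsection{The selection theorem}

\begin{theorem}\label{t:select}
For integers $h>m\ge1$ there is $R_0=2^{h^{O(m^3)}}$ with the following property. For any $w_1,\dots,w_{R_0}\in\R^m$ there are a set $I$ of $h^2$ indices and a point $w^\star$ such that $w^\star\in\hull_{1/h}(J)$ for every $J\subseteq I$ with $|J|>2mh$.
\end{theorem}

Let $\gamma=1/(30mh)$. For a nonempty flat $Z\subseteq\R^m$, let $U_Z$ be the space of affine functions that vanish on $Z$. Its dimension is at most $m$. A {\em tuple} is a set of $m+1$ indices. A set $Q$ of indices is {\em $Z$-lacunary} if there is no tuple $\tau\subseteq Q$ and $g\in U_Z$ with $\gamma\le|g(w_t)|\le1$ for all $t\in\tau$. This property passes to subsets, and every set is $\R^m$-lacunary.

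\begin{lemma}\label{l:shadow}
If a tuple $\tau$ is $Z$-lacunary, then $\hull_{3\gamma}(\tau)$ meets $Z$.
\end{lemma}
\begin{proof}
Let $f$ be an affine function with a constant value $f(Z)$ on $Z$. We claim that $(1-2\gamma)|f(Z)|\le\max_{t\in\tau}|f(w_t)|$. If not, scale $f$ so that $f(Z)=1$. Then $(1-f)/2$ belongs to $U_Z$ and takes values in $[\gamma,1]$ on $\tau$, a contradiction.

So $(f(w_t))_{t\in\tau}\mapsto f(Z)$ is a well defined linear functional on a subspace of $\ell_\infty^{m+1}$, of norm at most $1/(1-2\gamma)\le1+3\gamma$. By the Hahn--Banach theorem there is $\lambda$ with $\|\lambda\|_1\le1+3\gamma$ and $\sum_t\lambda_tf(w_t)=f(Z)$ for all such $f$. Taking $f=1$ gives $\sum_t\lambda_t=1$. Taking $f\in U_Z$ shows that $\sum_t\lambda_tw_t\in Z$.\qed
\end{proof}

\begin{lemma}\label{l:refine}
Let $|Q|\ge n'\ge3m/\gamma^2$, and suppose that no subset of $Q$ of size $n'$ is $Z$-lacunary. Then there are $g\in U_Z$ and $Q'\subseteq Q$ such that $|Q'|\ge|Q|/(n')^{2m+1}$ and $|g(w_t)-1|\le\gamma$ for all $t\in Q'$.
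\end{lemma}
\begin{proof}
Call a tuple {\em bad} if it is not $Z$-lacunary. Every subset of size $n'$ contains a bad tuple. By double counting, $Q$ contains at least $\binom{|Q|}{m+1}/\binom{n'}{m+1}\ge(|Q|/n')^{m+1}$ bad tuples.

The $m+1$ evaluation maps of a tuple are linearly dependent on $U_Z$. Solving for a term with the largest coefficient, we can write each bad tuple as $\pi\cup\{t\}$, where $|\pi|=m$ and
\[
g(w_t)=\sum_{j\in\pi}\lambda_jg(w_j)\quad\text{for all }g\in U_Z,\qquad|\lambda_j|\le1.
\]
Cut $[-1,1]$ into at most $n'$ intervals of length at most $\gamma^2/m$. Classify the bad tuples by $\pi$ and by the intervals containing the $\lambda_j$. There are at most $(|Q|n')^m$ classes, so some class has at least $|Q|/(n')^{2m+1}$ members. Let $Q'$ consist of their indices $t$, which are distinct.

Fix $t_0\in Q'$, and take $g\in U_Z$ with $\gamma\le|g|\le1$ on $\pi\cup\{t_0\}$. For every $t\in Q'$ we have $|g(w_t)-g(w_{t_0})|\le\gamma^2\le\gamma|g(w_{t_0})|$. The function $g/g(w_{t_0})$ is as required.\qed
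\end{proof}

\begin{proof}[of Theorem~\ref{t:select}]
Put
\[
\nu=mh^{2m(m+1)},\qquad e=(2m+1)\nu+h+1,\qquad n_0=3m/\gamma^2,\qquad n_p=n_{p-1}^{\,e},
\]
and let $R_0=n_m=2^{h^{O(m^3)}}$. Let $p$ be the least dimension of a flat $Z$ that has a $Z$-lacunary set $Q$ of size $n_p$. This is well defined, since $p=m$ qualifies. For each tuple $\tau\subseteq Q$, fix $y(\tau)\in Z\cap\hull_{3\gamma}(\tau)$ by Lemma~\ref{l:shadow}.

If $p=0$, then $Z$ is a single point $w^\star$, and any $h^2$ indices of $Q$ will do. So let $p\ge1$. By the minimality of $p$, Lemma~\ref{l:refine} applies with $n'=n_{p-1}$ to every flat $Z'\subset Z$ of dimension $p-1$.

We build disjoint groups $A_1,\dots,A_h$ of $h$ indices each, while shrinking a pool that starts as $Q$. In stage $j$ we remove any $h$ indices from the pool and call them $A_j$. We then process, one after another, all sequences $(\tau_0,\dots,\tau_{i-1})$ of $1\le i\le p$ tuples that come from distinct groups in increasing order, the last of them from $A_j$. To process a sequence, choose a flat $Z'\subset Z$ of dimension $p-1$ through $y(\tau_0),\dots,y(\tau_{i-1})$. Apply Lemma~\ref{l:refine} to $Z'$ and the pool, and replace the pool by $Q'$. The function $g$ that we obtain vanishes at these $i$ points. Moreover, every tuple $\tau$ in the new pool satisfies
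\begin{equation}\label{e:near}
|g(y(\tau))-1|\le\gamma(1+3\gamma)\le2\gamma.
\end{equation}

At most $\nu$ sequences are processed in all, and each divides the size of the pool by at most $n_{p-1}^{2m+1}$. Removing a group at most halves it. By the choice of $e$, the pool always has at least $n_{p-1}$ elements, so the construction can be completed. Let $I=A_1\cup\dots\cup A_h$, and let $w^\star=y(\tau^\star)$ for a tuple $\tau^\star$ in the final pool.

Take $J\subseteq I$ with $|J|>2mh$. At least $m+1$ groups meet $J$ in more than $m$ indices, since otherwise $|J|\le mh+hm$. So $J$ contains tuples $\tau_0,\dots,\tau_p$ from distinct groups, in increasing order. Write $y_j=y(\tau_j)$. Let $g_0=1$, and for $1\le i\le p$ let $g_i$ be the function obtained for $(\tau_0,\dots,\tau_{i-1})$. Then $g_i(y_j)=0$ for $j<i$. By~(\ref{e:near}), $g_i$ is within $2\gamma$ of $1$ at $y_i,\dots,y_p$ and at $w^\star$.

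The matrix $(g_i(y_j))$ is triangular and invertible. Hence $y_0,\dots,y_p$ are affinely independent and span $Z$. Write $w^\star=\sum_j\xi_jy_j$ with $\sum_j\xi_j=1$. Applying $g_i$ gives
\[
\Big|\sum_{j\ge i}\xi_j-1\Big|\le\eta:=2\gamma(1+\|\xi\|_1)\qquad(0\le i\le p).
\]
So $|\xi_p|\le1+\eta$ and $|\xi_j|\le2\eta$ for $j<p$. It follows that $\|\xi\|_1\le1+3m\eta=1+(1+\|\xi\|_1)/(5h)$, and therefore $\|\xi\|_1\le1+1/(2h)$. Expanding each $y_j$ over $\tau_j$ writes $w^\star$ as an affine combination over $J$. Its coefficients have absolute sum at most $(1+\frac1{2h})(1+3\gamma)\le1+\frac1h$.\qed
\end{proof}

\subsection{Solving anchored instances}

Let $\Psi^\star=\min_F\Psi(F)$.

\begin{lemma}\label{l:rounds}
With probability at least $0.98$, every point of $H$ lies in fewer than $c$ of the sets $E_t$, and every round $t$ satisfies
\begin{equation}\label{e:round}
\sum_i\Sigma_i(F_i^t)+\sum_{x\in H\setminus E_t}\phi_{F^t}(x)\le(1+\eps)^2\Psi^\star.
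\end{equation}
\end{lemma}
\begin{proof}
Fix a round and condition on the earlier ones. At an optimal solution, $\Psi_T$ has expectation $\Psi^\star$. By Markov's inequality it is at most $(1+\eps)\Psi^\star$ with probability at least $\eps/2$. Hence $\psi_t\le(1+\eps)\Psi^\star$, except with probability $1/(100R)$.

A set of the form $\{x:\phi_F(x)>\theta p_x\}$ is an intersection of $k$ halfspaces in the coordinates $(xx^\top,p_x)$. These sets therefore have VC dimension $O(k^2r^2)$. By Lemma~\ref{l:vc}, all $M$ samples estimate their measures to within $\eps\beta$, except with probability $1/(100R)$. Assume that neither failure occurs in any round.

Let $T$ be the sample that produced $F^t$. Let $g(x)=\phi_{F^t}(x)/p_x$, and let $\bar g\le\psi_t$ be the mean of $g$ on $T$. At most a $\beta$ fraction of $T$ lies in $E_t$, so $p(E_t)\le2\beta$. Furthermore,
\[
\sum_{x\notin E_t}\phi_{F^t}(x)\le\int_0^{\psi_t/\beta}p(g>\theta)\,d\theta\le\bar g+\eps\beta\cdot\frac{\psi_t}{\beta}.
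\]
So the left hand side of~(\ref{e:round}) is at most $(1+\eps)\psi_t$, which proves~(\ref{e:round}).

In each round the total weight grows by a factor of at most $1+2\beta\mu=1+2/R$. It therefore stays below $8n\le\mu^c$, and no weight is multiplied $c$ times.\qed
\end{proof}

\begin{lemma}\label{l:merge}
Steps 3 and 4 of {\bf Solve-anchored} always succeed. The returned solution $F$ has the following property. For every vector $x$ and every $i$, all but at most $2mh$ rounds $t\in I$ satisfy $\dist(x,F_i)\le(1+4\eps)\dist(x,F_i^t)$.
\end{lemma}
\begin{proof}
The entries of a projection matrix lie in $[-1,1]$. Cut this range into $\lceil2r/\eps\rceil$ equal intervals. By the choice of $R$, some $R_0$ rounds agree on the intervals of all entries of all $k$ projections. Any one of them can serve as $F^0$.

Let $\Pi=P_{F_i^0}$, and let $t$ be a round found in Step 3. Every $y\in F_i^t$ has $\|y-\Pi y\|\le\eps\|y\|$. So $F_i^t$ is the graph of a map $W_i^t$ of norm at most $\eps/(1-\eps)\le2\eps$, and $w_t$ is defined. Step 4 succeeds by Theorem~\ref{t:select}.

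For $w=(W_1,\dots,W_k)$ let $\delta(w)=\|(I-\Pi)x-W_i\Pi x\|$. This is the distance from $x$ to a particular point on the graph of $W_i$, so $\dist(x,F_i)\le\delta(w^\star)$. The map $I-\Pi-W_i^t\Pi$ vanishes on $F_i^t$ and has norm at most $1+2\eps$, so $\delta(w_t)\le(1+2\eps)\dist(x,F_i^t)$. Finally, $\delta$ is the norm of an affine function of $w$. For every $J\subseteq I$ with $|J|>2mh$ we get
\[
\dist(x,F_i)\le(1+1/h)\max_{t\in J}\delta(w_t)\le(1+4\eps)\max_{t\in J}\dist(x,F_i^t).
\]
Hence the rounds that violate the claim cannot form such a set $J$.\qed
\end{proof}

\begin{lemma}\label{l:anchored}
With probability at least $0.98$, {\bf Solve-anchored} returns $F$ with $\Psi(F)\le(1+O(\eps))\Psi^\star$. It runs in time $n\cdot2^{(kq/\eps)^{O(k^6q^6)}}$.
\end{lemma}
\begin{proof}
Assume the conclusion of Lemma~\ref{l:rounds}, and let $x\in H$. Discard the rounds of $I$ in which $x\in E_t$, and those that are exceptional in Lemma~\ref{l:merge} for some $i$. This discards at most $c+2kmh\le\eps h^2$ rounds. In every remaining round, $\phi_F(x)\le(1+4\eps)^2\phi_{F^t}(x)$. Therefore
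\[
\phi_F(x)\le\frac{(1+4\eps)^2}{(1-\eps)h^2}\sum_{t\in I:\ x\notin E_t}\phi_{F^t}(x).
\]
Write $\Sigma_i=\sum_vvv^\top$ and apply Lemma~\ref{l:merge} to each $v$. In the same way, $\Sigma_i(F_i)$ is at most the same factor times $\sum_{t\in I}\Sigma_i(F_i^t)$. Adding up and using~(\ref{e:round}) gives $\Psi(F)\le\frac{(1+4\eps)^2(1+\eps)^2}{1-\eps}\Psi^\star$.

For the running time, note that $N\le\mu^2(R/\eps)^{O(1)}$ and $\mu^{2a}=\mu^c\le2^c\cdot8n$. So Step 2 takes time $n\cdot(R/\eps)^{O(a)}$. In Step 4 we try all of the at most $R^{h^2}$ sets $I$. Each $\hull_\delta(J)$ is the convex hull of the at most $h^4$ points $(1+\frac\delta2)w_t-\frac\delta2w_{t'}$ with $t,t'\in J$. Finding a common point is thus a linear program in $m$ variables with $2^{h^2}h^{O(m)}$ constraints, which we solve by brute force. Since $m=2k^2q^2$ and $h=(kq/\eps)^{O(1)}$, the bound follows.\qed
\end{proof}

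\begin{proof}[of Theorem~\ref{t:upper}]
The events of Lemmas~\ref{l:dim} and~\ref{l:guess}, and that of Lemma~\ref{l:anchored} for the instance of Lemma~\ref{l:guess}, hold together with probability more than $1/2$. The solution $F$ returned for that instance then has $\Psi(F)\le(1+O(\eps))\Delta$. Lemma~\ref{l:guess}(ii) provides $\bO'$, and Lemma~\ref{l:lift} converts the subspaces to flats.

There are $s^{O(skq)}$ subspaces $V$. For each there are $N_2^{O(kr^2)}$ anchored instances, and $N_2=(kq/(\eps\rho))^{O(1)}$. This gives the size of the list. The running time follows from Lemma~\ref{l:anchored}.\qed
\end{proof}

\section{Lower Bound}\label{s:lower}

We prove Theorem~\ref{t:lower} by way of a satisfiability problem. In a {\em laminar formula}, each variable $v$ has a finite domain $\Omega_v$ and a family $\cN_v$ of nonempty subsets of $\Omega_v$. Any two of these sets are nested or disjoint, and the family includes $\Omega_v$ and all singletons. A {\em literal} is a condition $v\in\nu$ with $\nu\in\cN_v$. A {\em clause} is a disjunction of literals on distinct variables. The formula is a conjunction of clauses, and its {\em width} is the largest number of literals in a clause. Conditions with an empty set are false and are simply omitted.

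\subsection{Selecting a vertex with few variables}

A {\em selector} for an ordered set $A$ of labels is a laminar formula with two distinguished variables $v^+$ and $v^-$, both with domain $A$, such that:
\begin{itemize}
\item the family of $v^+$ contains all initial segments of $A$, and that of $v^-$ contains all final segments;
\item every satisfying assignment has $v^+=v^-$;
\item for every $a\in A$ there is a designated satisfying assignment $\alpha^a$ with $v^+=v^-=a$.
\end{itemize}
Let $\NE(a)$ be the clause $(v^+<a)\vee(v^->a)$. Under a satisfying assignment, $\NE(a)$ is false exactly when $v^+=v^-=a$.

\begin{lemma}\label{l:selector}
For all $b\ge2$ and $\ell\ge1$ there is a selector with $|A|=2^{b^\ell}$ labels, $2+(2b+2)\ell$ variables and width at most $2\ell+3$. It has at most $|A|^4$ clauses and domains of size at most $|A|$, and it can be built in time $\poly(|A|)$.
\end{lemma}
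\begin{proof}
We first define a product. Let $\cS$ be a selector with labels $A$ and distinguished variables $v^\pm$. Let $\cS'$ be a selector with labels $A'$, variables $\cV'$, domains $\Omega'_v$, families $\cN_v'$ and clauses $\NE'(a')$ defined as above. Suppose that every variable in $\cV'$ is also a variable of $\cS$, and that $v^\pm\notin\cV'$.

The product has labels $A\times A'$, in any order. It has the variables of $\cS$ and two new distinguished variables $z^\pm$. Each $v\in\cV'$ receives the domain $\Omega_v\times\Omega_v'$ and the family
\[
\{\nu\times\Omega_v':\nu\in\cN_v\}\ \cup\ \{\{\omega\}\times\nu':\omega\in\Omega_v,\ \nu'\in\cN_v'\},
\]
which is laminar. For a clause $C$ on $\cV'$, let $C[a]$ be obtained by replacing each literal $v\in\nu'$ with $v\in\{\alpha^a(v)\}\times\nu'$. The clauses of the product are:
\begin{enumerate}
\item the clauses of $\cS$, read on first coordinates;
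\item $\NE(a)\vee\big(v\in\{\alpha^a(v)\}\times\Omega_v'\big)$, for $a\in A$ and $v\in\cV'$;
\item $\NE(a)\vee C[a]$, for $a\in A$ and each clause $C$ of $\cS'$;
\item $\NE(a)\vee\NE'(a')[a]\vee\big(z=(a,a')\big)$, for $(a,a')\in A\times A'$ and $z\in\{z^+,z^-\}$.
\end{enumerate}

For the label $(a,a')$, combine the designated assignments of $a$ and $a'$, and put $z^\pm=(a,a')$. Every $\NE(\bar a)$ with $\bar a\ne a$ is then true, and the remaining clauses hold by construction. Conversely, take any satisfying assignment. By (1), some $\NE(a)$ is false. By (2), the first coordinate of each $v\in\cV'$ is $\alpha^a(v)$. By (3), the second coordinates satisfy $\cS'$, so some $\NE'(a')[a]$ is false. By (4), $z^+=z^-=(a,a')$. The product is therefore a selector.

Next we define the $b$-th power of $\cS'$. Start from the selector with one label and no clauses, whose variables are $\cV'$ and two new distinguished ones, all with singleton domains. Multiply it by $\cS'$ a total of $b$ times. The result has $|A'|^b$ labels and $|\cV'|+2b+2$ variables. If $\cS'$ has width $w'$, the power has width at most $\max(w'+2,5)$. Suppose that $|A'|\ge2$ and that $\cS'$ has at most $|A'|^4$ clauses and at most $|A'|^4$ variables. Then the power has at most $|A'|^{4b}$ variables, and its number of clauses is at most
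\[
\sum_{j<b}|A'|^j\big(2|A'|^4+2|A'|\big)\le6|A'|^{b+3}\le|A'|^{4b}.
\]
The product also preserves the property that no domain is larger than the set of labels.

Finally, the clauses $(v^+=0)\vee(v^-=1)$ and $(v^+=1)\vee(v^-=0)$ form a selector for $\{0,1\}$. Taking the $b$-th power $\ell$ times proves the lemma.\qed
\end{proof}

\subsection{From formulas to hyperplanes}

\begin{lemma}\label{l:embed}
Consider a laminar formula with $k$ variables and width at most $w$, where $w\ge1$. Let $s$ bound $k$, $w$, the domain sizes and the number of clauses. For any integer $G\ge1$ we can construct, in time $\poly(s,\log G)$, a multiset $X\subset\mathbb Q^{2w+2}$ whose size is $\poly(s)$ and independent of $G$, such that:
\begin{itemize}
\item[(i)] if the formula is satisfiable, then $X$ lies within distance $1$ of a union of $k$ hyperplanes;
\item[(ii)] if $X$ lies within distance $G$ of a union of $k$ hyperplanes, then the formula is satisfiable.
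\end{itemize}
\end{lemma}
\begin{proof}
Number the variables $1,\dots,k$. View a point $x\in\R^{2w+2}$ as a pair $(f,g)$ of polynomials of degree at most $w$, and let $\pi_i(x)=(f(i),g(i))$. The kernel $L_i$ of $\pi_i$ has a basis $e_{i,1},\dots,e_{i,2w}$ consisting of the pairs $((t-i)t^j,0)$ and $(0,(t-i)t^j)$ for $0\le j<w$. Its orthogonal complement is $L_i^\perp=\{(a_1u_i,a_2u_i):a_1,a_2\in\R\}$, where $u_i=(1,i,\dots,i^w)$. Note that $L_i^\perp\cap L_j^\perp=\{0\}$ for $i\ne j$.

By Cramer's rule there is an integer $K=2^{\poly(s)}$, with $K\ge2$ and $K\ge\|u_i\|$ for all $i$, such that:
\begin{itemize}
\item[(a)] a polynomial of degree at most $2w$ that is bounded by $1$ at $2w+1$ integers in $[1,2wk+1]$ has coefficients bounded by $K$;
\item[(b)] $\dist(a,L_i^\perp)\le K\max_j|\langle a,e_{i,j}\rangle|$ for every vector $a$;
\item[(c)] no unit vector is within $1/K$ of two of the spaces $L_i^\perp$.
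\end{itemize}
Put $G_1=6K^2G$ and $Q=16sG_1$.

\smallskip\noindent{\em Encoding the sets.} The family $\cN_i$ forms a rooted tree under inclusion, of depth at most $s$. Number the children of each node from $0$. If the path to $\nu$ has child numbers $j_1,\dots,j_l$, set
\[
y_\nu=\sum_{t\le l}j_tQ^{-t}\in[0,1],\qquad\delta_\nu=2sQ^{-l-1}.
\]
If $\omega\in\nu$, then $|y_{\{\omega\}}-y_\nu|\le\delta_\nu$. If $\nu$ and $\nu'$ are disjoint and their paths first differ at step $t$, then
\begin{equation}\label{e:sep}
|y_\nu-y_{\nu'}|\ge Q^{-t}/2\ge2G_1(\delta_\nu+\delta_{\nu'}).
\end{equation}

\noindent{\em The points.} Let $C$ be a clause with literals $\nu_i$ for $i\in I_C$. By interpolation, choose $x_C$ with $\pi_i(x_C)=(1,y_{\nu_i})/\delta_{\nu_i}$ for all $i\in I_C$. Let $\zeta_C(t)=\prod_{i\in I_C}(t-i)$. The {\em clause points} of $C$ are
\[
x_{C,j}=x_C+\Lambda_1\cdot(\zeta_C,\,j\zeta_C),\qquad j=0,\dots,k,
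\]
where $\Lambda_1>2(k+1)(G_1+\max_{C,i}\|\pi_i(x_C)\|)$. For each $i$ we add the {\em forcing points} $\Lambda_2\sum_{j=1}^{2w}t^je_{i,j}$ for $t=1,\dots,2wk+1$, where $\Lambda_2\ge K^3G(1+\max_{C,j}\|x_{C,j}\|)$. All these numbers can be chosen with $\poly(s,\log G)$ bits.

\smallskip\noindent{\em Proof of (i).} If variable $i$ takes the value $\omega$, use the hyperplane $g(i)=y_{\{\omega\}}f(i)$. It contains $L_i$, and hence the forcing points of $i$. If the literal $\nu_i$ of $C$ is true, then every clause point of $C$ is within $|y_{\nu_i}-y_{\{\omega\}}|/\delta_{\nu_i}\le1$ of this hyperplane.

\smallskip\noindent{\em Proof of (ii).} For each $i$, some hyperplane $\langle a,x\rangle+a_0=0$, with $\|a\|=1$, is within $G$ of $2w+1$ forcing points of $i$. By (a), $|a_0|\le KG$ and $|\langle a,e_{i,j}\rangle|\le KG/\Lambda_2$ for all $j$. By (b), $\dist(a,L_i^\perp)\le K^2G/\Lambda_2\le1/K$. By (c), different variables get different hyperplanes. So the $k$ hyperplanes correspond one to one to the variables.

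Let $(a_1u_i,a_2u_i)$ be the projection of $a$ onto $L_i^\perp$. Then $\|(a_1,a_2)\|\ge1/(2K)$. If a clause point $x$ is within $G$ of hyperplane $i$, then $|\langle(a_1,a_2),\pi_i(x)\rangle|\le G+KG+1$. Consequently $\pi_i(x)$ is within $G_1$ of the line $\ell_i=(a_1,a_2)^\perp\subset\R^2$.

We use the following observation twice. If $p,p'\in\R^2$ are within $\delta$ and $\delta'$ of one line through the origin, then $|\det(p,p')|\le\delta\|p'\|+\delta'\|p\|$.

First let $i\notin I_C$, so that $|\zeta_C(i)|\ge1$. Suppose that $x_{C,j}$ and $x_{C,j'}$, with $j\ne j'$, are both within $G$ of hyperplane $i$. Then $(1,j)$ and $(1,j')$ are both within $(G_1+\|\pi_i(x_C)\|)/\Lambda_1$ of $\ell_i$. The observation gives $|j-j'|<1$, which is false. Since $C$ has $k+1$ clause points, one of them must be within $G$ of a hyperplane $i\in I_C$.

Call $\nu\in\cN_i$ {\em hit} if $(1,y_\nu)/\delta_\nu$ is within $G_1$ of $\ell_i$. We have just shown that every clause has a literal that is hit. If $\nu,\nu'\in\cN_i$ are both hit, the observation gives $|y_\nu-y_{\nu'}|\le\sqrt2\,G_1(\delta_\nu+\delta_{\nu'})$. By~(\ref{e:sep}) they are not disjoint. So the hit sets in $\cN_i$ form a chain. Give variable $i$ a value in the smallest of them, or any value if there is none. This satisfies every clause.\qed
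\end{proof}

\begin{proof}[of Theorem~\ref{t:lower}]
Fix $\kappa\ge2$, and take a graph with $N$ vertices, where $N$ is large. For (i), let $b=2$ and $\ell=\lceil\log_2\log_2N\rceil$. For (ii), $\ell$ is given, and we let $b=\lceil(\log_2N)^{1/\ell}\rceil$. In both cases the selector of Lemma~\ref{l:selector} has between $N$ and $N^2$ labels. Identify $N$ of the labels with the vertices.

Take $\kappa$ copies of the selector on disjoint variables. For all copies $i<j$ and all labels $a,a'$ that are not adjacent vertices, including the case $a=a'$, add the clause $\NE_i(a)\vee\NE_j(a')$. The resulting formula is satisfiable if and only if the graph has a $\kappa$-clique. It has $k=\kappa(2+(2b+2)\ell)$ variables, width at most $w=2\ell+3$, and $O(\kappa^2N^8)$ clauses.

Apply Lemma~\ref{l:embed} with $G=n2^n$, where $n=|X|$ does not depend on $G$. Here $q=2w+1=4\ell+7$. If the formula is satisfiable, the optimal cost is at most $n$, so a $2^n$-approximate solution is within $G$ of every point. If it is not satisfiable, no solution is within $G$ of every point. The approximation algorithm therefore decides whether there is a $\kappa$-clique.

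For fixed $\kappa$, the construction time and the length $L$ are $O(N^C)$, with $C$ independent of $\kappa$. In case (i) we have $k+q=O(\log\log N)$, so $2^{2^{o(k+q)}}=N^{o(1)}$. In case (ii) we have $k^\ell=O(\log N)$, so $2^{o(k^\ell)}=N^{o(1)}$. Either running time contradicts Fact~\ref{f:eth}.\qed
\end{proof}

\subsection{Moving points is necessary}

\begin{proof}[of Theorem~\ref{t:moves}]
Let $Z=\R^q\times\{0\}$, and fix a point $o\in\R^{q+1}\setminus Z$. A flat of dimension at most $q$ through $o$ meets $Z$ in dimension at most $q-1$.

(i) Choose $M=\lfloor1/(2\rho)\rfloor\ge2kq$ sites in general position in $Z$. For any $s\ge1$, let $X$ consist of $s$ copies of each site and $(k-1)s$ copies of $o$. Then $\rho n<s$. Consider the clusterings in which each of $O_1,\dots,O_{k-1}$ consists of $s$ copies of $o$ and all copies of $q$ sites. They all have optimal cost $0$, and there are at least $(M/2q)^{(k-1)q}\ge(8q\rho)^{-(k-1)q}$ of them.

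After fewer than $s$ moves, $O_i$ still contains $o$ and each of its sites, for every $i<k$. A flat that serves it at zero cost contains these $q$ sites and no other. So one solution serves at most one of the clusterings, while the list must serve half of them in expectation.

(ii) Take a set of $N>2(q+1)$ integers. Following Erickson~\cite{erickson}, map each integer $t$ to $(t,t^2,\dots,t^{q-1},t^{q+1},0)\in Z$. Some $q+1$ of these points lie in a $(q-1)$-flat if and only if the corresponding integers are the roots of a polynomial of degree $q+1$ with no $t^q$ term, that is, if and only if they sum to zero. Add $N-2(q+1)$ copies of $o$.

If $q+1$ of the integers sum to zero, their points and the copies of $o$ form one cluster, and the remaining points form another. The two clusters have equal size and cost $0$. Conversely, in a balanced clustering, a cluster that contains $o$ also contains at least $q+1$ points of $Z$. If its cost is $0$, these lie in a $(q-1)$-flat. Any finite ratio distinguishes cost $0$ from positive cost, so Fact~\ref{f:eth} applies.\qed
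\end{proof}

\section{Conclusion}

For flats, the size of the list and the time to find it separate. A singly exponential list serves any clustering once a small fraction of the points may move, and its size is polynomial in the inverse of that fraction. Finding the list, or any approximate solution at all, takes doubly exponential time under ETH, and that much time suffices.

Two gaps remain. For fixed $q$, our upper bound is doubly exponential in $k$, while the lower bound is $2^{k^{\Omega(q)}}$. We do not know whether $2^{\poly(k)}$ is achievable for each fixed $q$. Also, the lower bounds hold for the sum of distances, but we have proved Theorem~\ref{t:upper} only for squared distances, since Lemmas~\ref{l:dim} and~\ref{l:guess} and the minimization of $\Psi_T$ rely on second moments.

\begin{thebibliography}{99}

\bibitem{bentert} M.~Bentert, F.~V. Fomin, P.~A. Golovach, S.~Saha, S.~Seetharaman, K.~Simonov, and A.~Upasana. Line cover and related problems. STACS 2026. arXiv:2512.17268.

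\bibitem{bjk} A.~Bhattacharya, R.~Jaiswal, and A.~Kumar. Faster algorithms for the constrained $k$-means problem. arXiv:1504.02564, 2015.

\bibitem{clarkson} K.~L. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. {\em J. ACM} 42(2), 1995.

\bibitem{ckss} V.~Cohen-Addad, Karthik C.~S., D.~Saulpic, and C.~Schwiegelshohn. Near-optimal bounds for parameterized Euclidean $k$-means. SoCG 2026. arXiv:2603.28268.

\bibitem{cygan} M.~Cygan, F.~V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. {\em Parameterized Algorithms}, Chapter 14. Springer, 2015.

\bibitem{drvw} A.~Deshpande, L.~Rademacher, S.~Vempala, and G.~Wang. Matrix approximation and projective clustering via volume sampling. {\em Theory of Computing} 2, 2006.

\bibitem{dv} A.~Deshpande and S.~Vempala. Adaptive sampling and fast low-rank matrix approximation. APPROX-RANDOM 2006.

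\bibitem{dx12} H.~Ding and J.~Xu. Linear time algorithm for projective clustering. arXiv:1204.6717, 2012.

\bibitem{dx15} H.~Ding and J.~Xu. A unified framework for clustering constrained data without locality property. SODA 2015.

\bibitem{ev} M.~Edwards and K.~Varadarajan. No coreset, no cry: II. FSTTCS 2005.

\bibitem{erickson} J.~Erickson. New lower bounds for convex hull problems in odd dimensions. {\em SIAM J. Comput.} 28(4), 1999.

\bibitem{fms} D.~Feldman, M.~Monemizadeh, and C.~Sohler. A PTAS for $k$-means clustering based on weak coresets. SoCG 2007.

\bibitem{fkv} A.~Frieze, R.~Kannan, and S.~Vempala. Fast Monte-Carlo algorithms for finding low-rank approximations. {\em J. ACM} 51(6), 2004.

\bibitem{hp} S.~Har-Peled. No coreset, no cry. FSTTCS 2004.

\bibitem{inaba} M.~Inaba, N.~Katoh, and H.~Imai. Applications of weighted Voronoi diagrams and randomization to variance-based $k$-clustering. SoCG 1994.

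\bibitem{km} Karthik C.~S. and D.~Minzer. Almost optimal lower bounds under Almost ETH for approximating Euclidean $k$-means. arXiv:2611.14892, 2026.

\bibitem{lm} S.~Langerman and P.~Morin. Covering things with things. {\em Discrete Comput. Geom.} 33(4), 2005.

\bibitem{lls} Y.~Li, P.~M. Long, and A.~Srinivasan. Improved bounds on the sample complexity of learning. {\em J. Comput. Syst. Sci.} 62(3), 2001.

\bibitem{pw} M.~P\u{a}tra\c{s}cu and R.~Williams. On the possibility of faster SAT algorithms. SODA 2010.

\bibitem{por} A.~P\'or. Universality of vector sequences and universality of Tverberg partitions. arXiv:1805.07197, 2018.

\bibitem{tukan} M.~Tukan, X.~Wu, S.~Zhou, V.~Braverman, and D.~Feldman. New coresets for projective clustering and applications. AISTATS 2022. arXiv:2203.04370.

\bibitem{vx} K.~Varadarajan and X.~Xiao. A near-linear algorithm for projective clustering integer points. SODA 2012.

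\end{thebibliography}

\end{document}
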